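\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cV{\mathcal{V}}
\def\cN{\mathcal{N}}
\def\cK{\mathcal{K}}
\def\ph{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of complete Bose-Einstein condensation
in the Gross-Pitaevskii regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boccato, Brennecke, Cenatiempo and Schlein proved that $N$ bosons on the unit
torus, with a weak repulsive interaction of scattering length $a_0/N$, have
ground state energy $4\pi a_0N+O(1)$, and that their low-energy states contain
a bounded number of excitations. We give a short, self-contained proof that
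does not use second quantization. Up to a constant and a small multiple of the
number of excitations, the energy is a sum of two squares. The lower bound then
follows from the Poincar\'e inequality. The upper bound follows because the
first square vanishes on an explicit wave function.
\end{abstract}

\section{Introduction and main results}

Let $\Lambda$ be the three dimensional unit torus, identified with
$[-1/2;1/2]^3$. A gas of $N$ bosons on $\Lambda$ in the Gross-Pitaevskii regime
is described by the operator
\begin{equation}\label{eq:ham}
H_N=\sum_{j=1}^N-\Delta_{x_j}+\sum_{i<j}^N v(x_i-x_j),
\qquad v(x)=\kappa N^2V(Nx),
\end{equation}
on the space $L^2_s(\Lambda^N)$ of permutation symmetric wave functions. Here
$\kappa\geq0$ is a coupling constant, and $V\in L^3(\bR^3)$ is a non-negative
radial function with compact support. Let $f_0\in H^1_{\rm loc}(\bR^3)$ be the
solution of
\begin{equation}\label{eq:0en}
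(-2\Delta+\kappa V)f_0=0
\end{equation}
that tends to one at infinity. Outside any centered ball containing the support
of $V$ we have $f_0(x)=1-a_0/|x|$, and this defines the scattering length $a_0$
of $\kappa V$.

By \cite{Dy,LY,LSY}, the ground state energy $E_N$ of (\ref{eq:ham}) equals
$4\pi a_0N+o(N)$. By \cite{LS}, all but $o(N)$ particles of the ground state
occupy the orbital $\ph_0\equiv1$. For small $\kappa$, Boccato, Brennecke,
Cenatiempo and Schlein \cite{BBCS1} reduced both errors to $O(1)$. The purpose
of this note is to give a simple proof of their theorem, which we state with an
explicit smallness condition.

\begin{theorem}\label{thm:main}
Suppose that $0\leq V\in L^3(\bR^3)$ is radial with compact support, and that
$\kappa\geq0$ is such that $a_0<\pi/4$. Then there is a constant $C$, depending
only on $V$ and $\kappa$, such that for all $N$
\begin{equation}\label{eq:energy}
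|E_N-4\pi a_0N|\leq C .
\end{equation}
Moreover, if $K\geq0$ and $\psi_N\in L^2_s(\Lambda^N)$ is a unit vector with
$\langle\psi_N,H_N\psi_N\rangle\leq4\pi a_0N+K$, then its one-particle reduced
density $\gamma_N^{(1)}={\rm tr}_{2,\dots,N}|\psi_N\rangle\langle\psi_N|$
satisfies
\begin{equation}\label{eq:bec}
1-\langle\ph_0,\gamma_N^{(1)}\ph_0\rangle\leq\frac{C(K+1)}{N}.
\end{equation}
In particular, (\ref{eq:bec}) holds for the ground state, with $K=C$.
\end{theorem}

{\it Remarks:}
\begin{itemize}
\item[1)] We have $8\pi a_0\leq\kappa\|V\|_1$ (this also follows from Lemma
\ref{lm:scat}). The hypothesis is therefore met when $\kappa\|V\|_1<2\pi^2$,
and Theorem \ref{thm:main} contains all of \cite[Theorem 1.1]{BBCS1}.
\item[2)] The statement is known to hold without any smallness condition
\cite{BBCS2}. Our argument does not reach that case.
\end{itemize}

The proof in \cite{BBCS1} conjugates $H_N$ with a generalized Bogoliubov
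transformation and controls the resulting commutator expansions. This method
was streamlined in \cite{H,HST}. Proofs of condensation that also apply beyond
the Gross-Pitaevskii scaling can be found in \cite{F,BBCO,CLN,J}. The simplest
earlier proof of (\ref{eq:energy}) and (\ref{eq:bec}) that we know is due to
Nam, Napi\'orkowski, Ricaud and Triay \cite{NNRT}, who also treat trapped gases.
Their lower bound on the torus, valid for $a_0<\pi/6$, is already short. Inspired
by \cite{BFS,FS}, they complete a square in the potential energy, apply
Bogoliubov's lemma to the remaining quadratic Hamiltonian, expand the result
and compare a lattice sum with an integral. Their upper bound is a separate
argument, in which a quasi-free state on Fock space is transferred to the
$N$-particle space. The classical Dyson-Jastrow estimate cannot replace this
step, because its error is of order $N^{1/3}$; see \cite[Section 2]{BCOPS}.

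To prove Theorem \ref{thm:main}, we derive both bounds from one identity. Let
$f=1+u$, with $\int_\Lambda u=0$, solve the periodic version of (\ref{eq:0en}),
and let $P_j$ denote integration over $x_j$. For a state $\psi$ of low energy,
one expects that
\[
\psi\simeq P_1\psi+\sum_{j=2}^Nu(x_1-x_j)P_1P_j\psi,
\qquad\text{and that}\quad
\psi\simeq f(x_1-x_2)P_1P_2\psi\quad\text{for }x_1\text{ near }x_2 .
\]
We measure the error in the first approximation with the kinetic energy, and
the error in the second with the potential energy. This gives two non-negative
forms $\cK$ and $\cV$. Their sum agrees with $H_N-4\pi a_0N$, up to a bounded
term and a small multiple of the number of excitations. By the Poincar\'e
inequality, $\cK$ controls the number of excitations, which proves the lower
bound. For the upper bound, we observe that the first approximation is
\emph{exact} for the function
\begin{equation}\label{eq:Psi}
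\Psi(x_1,\dots,x_N)=\sum_M\ \prod_{\{i,j\}\in M}u(x_i-x_j),
\end{equation}
where $M$ runs over all sets of disjoint pairs in $\{1,\dots,N\}$ and the empty
set contributes $1$. Thus $\cK(\Psi)=0$. The estimate already used for the lower
bound then shows that $\Psi$ has a bounded number of excitations, and this in
turn bounds $\cV$.

Several of these ingredients are taken from earlier work. The square $\cV$ is
the one of \cite{NNRT}, with the periodic scattering solution used in
\cite{H,HST}. The identity for $\cK+\cV$ is a first-quantized form of the
identity of Brooks \cite[Section 3]{Br} (see also \cite{BBCO}), with his space
of low-momentum pairs reduced to the constants. Wave functions of the form
(\ref{eq:Psi}) go back to \cite{LHY,Wu}; see \cite{FNSS} for variational
computations with independent pairs. What we have not found in the literature
is the use of (\ref{eq:Psi}) as an exact zero of $\cK$, so that a single
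application of the Poincar\'e inequality yields both bounds. As a result, the
proof needs no Fock space, no Bogoliubov transformation or diagonalization, no
quasi-free states and no cutoff in momentum or particle number. The norm of the
trial state is never computed.

\section{Partial averages}\label{sec:av}

Throughout, $C$ denotes constants depending only on $V$ and $\kappa$, and
$\|\cdot\|$ is the $L^2$-norm. We write $\nabla_1=\nabla_{x_1}$,
$g_{ij}=g(x_i-x_j)$ and $\widehat g(p)=\int_\Lambda g(x)e^{-ip\cdot x}dx$ for
$p\in2\pi\bZ^3$. By the H\"older and Sobolev inequalities, the form domain of
$H_N$ is $H^1_s=H^1(\Lambda^N)\cap L^2_s(\Lambda^N)$.

The averages $P_j\psi=\int_\Lambda\psi\,dx_j$ are commuting orthogonal
projections on $L^2(\Lambda^N)$. We set $Q_j=1-P_j$. For a normalized
$\psi\in L^2_s(\Lambda^N)$ with reduced density $\gamma^{(1)}$, the expected
number of excitations is
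\begin{equation}\label{eq:N}
\cN(\psi)=N\|Q_1\psi\|^2=N\big(1-\langle\ph_0,\gamma^{(1)}\ph_0\rangle\big).
\end{equation}
For $g\in L^2(\Lambda)$, we define
\[
T_g\psi=\sum_{j=2}^Ng_{1j}\,P_1P_j\psi .
\]
The next lemma shows that the terms of this sum are almost orthogonal.

\begin{lemma}\label{lm:T}
Let $N\geq3$ and let $g\in L^2(\Lambda)$ take values in $\bR$ or in $\bR^3$,
with $\int g=0$. Then, for every normalized $\psi\in L^2_s(\Lambda^N)$,
\[
0\leq\|T_g\psi\|^2-(N-1)\|g\|^2\|P_1P_2\psi\|^2
\leq N\sup_p|\widehat g(p)|^2\,\cN(\psi).
\]
\end{lemma}

\begin{proof}
Expand $\|T_g\psi\|^2$. Each of the $N-1$ diagonal terms equals
$\|g\|^2\|P_1P_2\psi\|^2$. Write $P_1P_2\psi=\phi(x_3,Y)$, with
$Y=(x_4,\dots,x_N)$. By symmetry, $P_1P_3\psi=\phi(x_2,Y)$, and each of the
$(N-1)(N-2)$ off-diagonal terms equals
\[
\int g(x_1-x_2)\cdot g(x_1-x_3)\,\overline{\phi(x_3,Y)}\,\phi(x_2,Y)
\,dx_1dx_2dx_3dY=\|g*\phi\|^2 ,
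\]
where the convolution acts on the first argument of $\phi$. Since
$\widehat g(0)=0$, Parseval's identity bounds this by
$\sup_p|\widehat g(p)|^2\|Q_3\phi\|^2$. Finally,
$\|Q_3\phi\|^2\leq\|Q_3\psi\|^2=\cN(\psi)/N$.
\end{proof}

\section{The excitation energy}\label{sec:ex}

The constant trial function shows that $0\leq E_N\leq\kappa N\|V\|_1/2$, and the
left side of (\ref{eq:bec}) is at most one. Finitely many values of $N$ can
therefore be absorbed in the constant of Theorem~\ref{thm:main}. From now on,
$N\geq3$ is so large that $v$ is supported in a closed ball $B$ around the
origin of radius less than $1/4$. Note that $\|v\|_1=\kappa\|V\|_1/N$.

We first solve the scattering problem on the torus.

\begin{lemma}\label{lm:scat}
There are a real, even function $f=1+u\in H^1(\Lambda)$ with $\int u=0$ and a
number $0\leq a_N\leq\kappa\|V\|_1/(8\pi)$ with the following properties.
\begin{itemize}
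\item[i)] For all $g\in H^1(\Lambda)$,
\begin{equation}\label{eq:scat}
\int_\Lambda\big(2\nabla f\cdot\nabla g+vfg\big)
=\frac{8\pi a_N}{N}\int_\Lambda g .
\end{equation}
\item[ii)] For $p\neq0$, we have $|\widehat u(p)|\leq4\pi a_N/(Np^2)$. In
particular, since $|p|\geq2\pi$,
\begin{equation}\label{eq:u}
\sup_p|\widehat u(p)|\leq\frac{a_N}{\pi N},\qquad
\sup_p|\widehat{\nabla u}(p)|\leq\frac{2a_N}{N},\qquad
\|u\|\leq\frac CN .
\end{equation}
\item[iii)] $|a_N-a_0|\leq C/N$.
\end{itemize}
\end{lemma}

\begin{proof}
On the set of real $g\in H^1(\Lambda)$ with $\int g=1$, the functional
$\int(2|\nabla g|^2+vg^2)$ is continuous, coercive and strictly convex. Let $f$
be its unique minimizer, and call the minimum $8\pi a_N/N$. The choice $g=1$
gives the upper bound on $a_N$, and (\ref{eq:scat}) is the Euler-Lagrange
equation. The functions $f(-x)$ and $|f|/\int|f|$ are minimizers too, so $f$ is
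even and non-negative. Using (\ref{eq:scat}) with $g=e^{-ip\cdot x}$ and with
$g=1$, we obtain, for $p\neq0$,
\[
2p^2|\widehat u(p)|=|\widehat{vf}(p)|\leq\int vf=\frac{8\pi a_N}{N}.
\]
This proves ii), because $\sum_{p\neq0}|p|^{-4}<\infty$.

For iii), fix a real $\chi\in C_c^\infty(\{|x|<1/2\})$ with $\chi=1$ for
$|x|\leq1/4$, and set
\[
F(x)=1-\chi(x)\big(1-f_0(Nx)\big),\qquad
\theta(x)=2\Delta\frac{\chi(x)-1}{|x|}.
\]
The function $\theta$ is smooth, independent of $N$ and supported in
$\{1/4\leq|x|<1/2\}$. By the divergence theorem, $\int\theta=8\pi$. On $\Lambda$
we have
\[
(-2\Delta+v)F=\frac{a_0}{N}\,\theta .
\]
Indeed, for $|x|<1/4$ both sides vanish by (\ref{eq:0en}), while outside $B$ we
have $v=0$ and $F=1-a_0\chi/(N|x|)$. Testing this equation with $f$, and
(\ref{eq:scat}) with $F$, we find
\[
8\pi a_N\int F=a_0\int\theta f=8\pi a_0+a_0\int\theta u .
\]
Since $|\int\theta u|\leq C\|u\|\leq C/N$ and
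$|1-\int F|\leq CN^{-3}\int_{|y|<N}|1-f_0(y)|dy\leq C/N$, iii) follows.
\end{proof}

With $f$ and $u$ as in Lemma \ref{lm:scat}, we define for $\psi\in H^1_s$ the
two squares
\begin{equation}\label{eq:KV}
\cK(\psi)=N\big\|\nabla_1(\psi-T_u\psi)\big\|^2,\qquad
\cV(\psi)=\binom N2\int_{\Lambda^N}v_{12}\,\big|\psi-f_{12}P_1P_2\psi\big|^2 .
\end{equation}
The following proposition contains all that we need to know about them. It
holds for every $\kappa\geq0$.

\begin{prop}\label{prop:main}
For every normalized $\psi\in H^1_s$, we have
\begin{equation}\label{eq:A}
-(8\pi a_N+4a_N^2)\,\cN(\psi)\leq
\langle\psi,H_N\psi\rangle-4\pi a_N(N-1)-\cK(\psi)-\cV(\psi)\leq0
\end{equation}
and
\begin{equation}\label{eq:B}
2(\pi-a_N)\,\cN(\psi)^{1/2}\leq\cK(\psi)^{1/2}+C .
\end{equation}
Moreover, there is a normalized $\psi_*\in H^1_s$ with
\begin{equation}\label{eq:C}
\cK(\psi_*)=0,\qquad\cV(\psi_*)\leq C\,\cN(\psi_*).
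\end{equation}
\end{prop}

We prove Proposition \ref{prop:main} in Section \ref{sec:prop}. First we show
that it implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lm:scat} iii), we have $|4\pi a_N(N-1)-4\pi a_0N|\leq C$, and we
may assume that $N$ is so large that $a_N<\pi/4$.

Since $\cK(\psi_*)=0$, (\ref{eq:B}) gives $\cN(\psi_*)\leq C$. Hence
$\cV(\psi_*)\leq C$ by (\ref{eq:C}), and (\ref{eq:A}) yields
\begin{equation}\label{eq:up}
E_N\leq\langle\psi_*,H_N\psi_*\rangle\leq4\pi a_0N+C .
\end{equation}

Now let $\psi\in H^1_s$ be any unit vector, and write $n=\cN(\psi)$. From
(\ref{eq:B}) and the inequality $y^2\geq x^2-2x(x-y)$, we get
$\cK(\psi)\geq4(\pi-a_N)^2n-C\sqrt n$. We insert this in (\ref{eq:A}) and drop
$\cV(\psi)\geq0$. Since $4(\pi-a_N)^2-8\pi a_N-4a_N^2=4\pi(\pi-4a_N)$ and
$|a_N-a_0|\,n\leq C$, we obtain
\begin{equation}\label{eq:low}
\langle\psi,H_N\psi\rangle-4\pi a_0N
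\geq4\pi(\pi-4a_0)\,n-C\sqrt n-C
\geq2\pi(\pi-4a_0)\,n-C .
\end{equation}
Together, (\ref{eq:up}) and (\ref{eq:low}) prove (\ref{eq:energy}). Applied to
$\psi_N$, (\ref{eq:low}) gives $\cN(\psi_N)\leq C(K+1)$, which by (\ref{eq:N})
is (\ref{eq:bec}).
\end{proof}

\section{Analysis of the forms $\cK$ and $\cV$}\label{sec:prop}

Each of the following subsections proves one of the three statements of
Proposition \ref{prop:main}.

\subsection{Analysis of $\cK+\cV$}

Let $\psi\in H^1_s$ be normalized and let $\phi=P_1P_2\psi$. By symmetry,
\[
\langle\psi,H_N\psi\rangle=N\|\nabla_1\psi\|^2+\binom N2\int v_{12}|\psi|^2 .
\]
Since $P_1P_j\psi$ does not depend on $x_1$, we have
$\nabla_1T_u\psi=T_{\nabla u}\psi$. We expand the squares in (\ref{eq:KV}), using
the symmetry of $\psi$ and Lemma \ref{lm:T} with $g=\nabla u=\nabla f$. This
gives
\begin{align*}
\cK(\psi)&=N\|\nabla_1\psi\|^2+\binom N2\Big[
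-2\,{\rm Re}\int2\,\overline\phi\,(\nabla f)_{12}\cdot\nabla_1\psi
+\|\phi\|^2\int_\Lambda2|\nabla f|^2\Big]+R,\\
\cV(\psi)&=\binom N2\int v_{12}|\psi|^2+\binom N2\Big[
-2\,{\rm Re}\int\overline\phi\,v_{12}f_{12}\,\psi
+\|\phi\|^2\int_\Lambda vf^2\Big],
\end{align*}
where $0\leq R\leq4a_N^2\,\cN(\psi)$ by (\ref{eq:u}). The function $\phi$ does not
depend on $x_1$, so we can apply (\ref{eq:scat}) in this variable:
\[
\int\overline\phi\,\big(2(\nabla f)_{12}\cdot\nabla_1\psi+v_{12}f_{12}\psi\big)
=\frac{8\pi a_N}{N}\int\overline\phi\,\psi=\frac{8\pi a_N}{N}\|\phi\|^2 .
\]
Also, $\int_\Lambda(2|\nabla f|^2+vf^2)=8\pi a_N/N$. The two square brackets
therefore add up to $-8\pi a_N\|\phi\|^2/N$, and we arrive at the identity
\[
\langle\psi,H_N\psi\rangle=4\pi a_N(N-1)\|\phi\|^2+\cK(\psi)+\cV(\psi)-R .
\]
From $0\leq1-P_1P_2\leq Q_1+Q_2$ we get $1-2\cN(\psi)/N\leq\|\phi\|^2\leq1$.
This proves (\ref{eq:A}).

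\subsection{Analysis of $\cK$}

Since $\int u=0$, we have $P_1T_u\psi=0$. The Poincar\'e inequality
$\|\nabla_1\xi\|\geq2\pi\|Q_1\xi\|$, applied to $\xi=\psi-T_u\psi$, thus gives
\[
\cK(\psi)^{1/2}\geq2\pi\sqrt N\,\|Q_1\psi-T_u\psi\|
\geq2\pi\,\cN(\psi)^{1/2}-2\pi\sqrt N\,\|T_u\psi\| .
\]
By Lemma \ref{lm:T} with $g=u$ and by (\ref{eq:u}),
\[
\sqrt N\,\|T_u\psi\|\leq N\|u\|+N\sup_p|\widehat u(p)|\,\cN(\psi)^{1/2}
\leq C+\frac{a_N}{\pi}\,\cN(\psi)^{1/2}.
\]
This proves (\ref{eq:B}).

\subsection{Analysis of the trial state}

Let $\Psi$ be given by (\ref{eq:Psi}). It is well defined and symmetric because
$u$ is even. Each of its terms is a product of $H^1$-functions of disjoint sets
of variables, so $\Psi\in H^1_s$. Since $\int u=0$, \emph{the projection $P_j$
deletes the terms of (\ref{eq:Psi}) in which $j$ belongs to a pair, and leaves
the others unchanged}. In particular $\int\Psi=1$, and we can set
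$\psi_*=\Psi/\|\Psi\|$.

Sorting the terms of (\ref{eq:Psi}) according to the partner of particle $1$, if
it has one, we find
\[
\Psi=P_1\Psi+\sum_{j=2}^Nu_{1j}P_1P_j\Psi=P_1\Psi+T_u\Psi .
\]
Hence $\Psi-T_u\Psi$ does not depend on $x_1$, and $\cK(\psi_*)=0$.

Next we sort according to the partners of both $1$ and $2$. With
$\Phi=P_1P_2\Psi$ and $S_i=\sum_{j=3}^Nu_{ij}P_j$ for $i=1,2$, we obtain
\begin{equation}\label{eq:sort}
\Psi=f_{12}\Phi+S_1\Phi+S_2\Phi+S_1S_2\Phi .
\end{equation}
Here $f_{12}\Phi=\Phi+u_{12}\Phi$ collects the terms in which $1$ and $2$ are both
unpaired or are paired with each other. The terms in which exactly one of them
is paired form $S_1\Phi=Q_1P_2\Psi$ and $S_2\Phi=P_1Q_2\Psi$. The terms in which
they have distinct partners $j,k\geq3$ form $S_1S_2\Phi$; the contributions to
this product with $j=k$ vanish, because $P_ju_{2j}P_j=0$.

We estimate the last three terms of (\ref{eq:sort}) in the seminorm
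$\|\xi\|_v=(\int v_{12}|\xi|^2)^{1/2}$. Since $S_1\Phi$ does not depend on $x_2$,
and since $\Psi$ is symmetric,
\[
\|S_2\Phi\|_v^2=\|S_1\Phi\|_v^2=\|v\|_1\|Q_1P_2\Psi\|^2
\leq\frac CN\|Q_1\Psi\|^2 .
\]
For fixed $x_1,x_2$, each $u_{1j}P_j$ with $j\geq3$ acts on
$L^2(dx_3\dots dx_N)$ with norm $\|u\|$. Therefore, by (\ref{eq:u}),
\[
\|S_1S_2\Phi\|_v\leq N\|u\|\,\|S_2\Phi\|_v\leq C\|S_2\Phi\|_v .
\]
We conclude that
\[
\cV(\Psi)=\binom N2\|\Psi-f_{12}\Phi\|_v^2\leq CN\|Q_1\Psi\|^2 .
\]
Dividing by $\|\Psi\|^2$ gives (\ref{eq:C}), and the proof of Proposition
\ref{prop:main} is complete. \qed

\end{document}
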